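\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fS}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\st}[1]{{}^*\!#1}
\DeclareMathOperator{\Mod}{Mod}

\title{Subgroups of bounded rank in mapping class groups\\ and hierarchically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the purely pseudo-Anosov subgroups of any given rank in a mapping class group are governed by a finite list of groups. In particular there are only finitely many conjugacy classes of one-ended, torsion-free, $n$-generated, locally convex cocompact subgroups. The results hold in every colourable hierarchically hyperbolic group. The proof combines foldings of carrier graphs with free splittings that come from large subsurface projections.
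\end{abstract}

\section*{Introduction}

A torsion-free hyperbolic group contains only finitely many conjugacy classes of copies of a given finitely presented one-ended group. This principle goes back to Thurston and Gromov; see Delzant \cite{Del}. Bowditch \cite{Bow} and Dahmani and Fujiwara \cite{DF} established it for purely pseudo-Anosov subgroups of mapping class groups, and Kent and Leininger \cite{KL2} showed that one-ended subgroups of this kind exist.

These theorems fix a finite presentation of the subgroup. If only the number of generators is bounded, then finiteness can fail. The cyclic covers of a closed hyperbolic $3$-manifold that fibres over the circle have bounded rank, and their groups are pairwise non-isomorphic. Here the fibre subgroup is distorted, and Kapovich and Weidmann \cite{KW} proved that distortion is the only obstruction: a torsion-free locally quasiconvex hyperbolic group has finitely many conjugacy classes of one-ended $n$-generated subgroups. Weidmann and Weller \cite{WW} carried this theory over to relatively hyperbolic groups, with applications to limit groups and Kleinian groups.

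The aim of this paper is to prove such a theorem for mapping class groups. Nielsen methods still produce generators that are short in the curve graph. However, there are infinitely many short elements, since a path of bounded length may have arbitrarily large projections to proper subsurfaces. In \cite{WW} the analogous problem is solved by recording long peripheral edges, which works because distinct peripheral cosets are isolated from each other. Subsurfaces, in contrast, can be nested or disjoint, and the mapping class group is in general not relatively hyperbolic.

We argue by contradiction and pass to the ultraproduct $H$ of a sequence of subgroups, so that every distance is either finite or infinite. There are three steps.
\begin{enumerate}
\item[(A)] Let $A\le H$ be generated by finitely many elements of finite displacement in the curve graph. Its infinite subsurface projections define a finite hierarchy of actions on trees. These split $A$ as a free product of a free group and conjugates of ordinary subgroups of the mapping class group. We show that $A$ is convex cocompact if these factors are.
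\item[(B)] Represent $H$ by a carrier graph whose vertex groups are as in (A) and whose edges have infinite length.
\item[(C)] Show that a nearly shortest such carrier graph admits no fold, and therefore describes $H$ as a free product.
\end{enumerate}

The natural setting is a colourable hierarchically hyperbolic group $G$, which comes with an action on a hyperbolic space $X$. A subgroup is \emph{purely loxodromic} if all its non-trivial elements are loxodromic on $X$. It is \emph{convex cocompact} if it is finitely generated and its orbit maps to $X$ are quasi-isometric embeddings. It is \emph{locally convex cocompact} if all its finitely generated subgroups are convex cocompact. We call a group $n$-generated if its rank is at most $n$.

\begin{theorem}\label{main}
Let $G$ be a colourable hierarchically hyperbolic group and $n\in\mathbb N$. There is a finite set $\cL$ of $n$-generated purely loxodromic subgroups of $G$ such that every $n$-generated purely loxodromic subgroup $H\le G$ satisfies one of the following:
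\begin{enumerate}
\item[(a)] $H$ is conjugate to a member of $\cL$.
\item[(b)] $H$ contains a conjugate of a member of $\cL$ that has rank less than $n$ and is not convex cocompact.
\item[(c)] $H$ is convex cocompact, and is the free product of a free group and conjugates of convex cocompact members of $\cL$.
\end{enumerate}
\end{theorem}

No local quasiconvexity is assumed. The fibred example shows that (b) cannot be omitted.

Now let $\Sigma$ be an orientable surface of genus $g$ with $p$ punctures, where $3g-3+p\ge2$, and let $G=\Mod(\Sigma)$. Then $X$ is the curve graph and the loxodromic elements are the pseudo-Anosov classes \cite{MM1}. Convex cocompactness is the notion of Farb and Mosher \cite{FM}, by \cite{Ham,KL1}. Farb and Mosher asked whether finitely generated purely pseudo-Anosov subgroups are convex cocompact. Bestvina, Bromberg, Kent and Leininger \cite{BBKL} proved this for undistorted subgroups. The second part of the next theorem shows that in each rank there are at most finitely many obstructions.

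\begin{theorem}\label{mcg}
For every $\Sigma$ and $n$ the following hold in $\Mod(\Sigma)$.
\begin{enumerate}
\item The torsion-free $n$-generated locally convex cocompact subgroups fall into finitely many isomorphism classes, and the one-ended ones into finitely many conjugacy classes. Every ascending chain of such subgroups stabilizes.
\item There is a finite, possibly empty, set of $n$-generated purely pseudo-Anosov subgroups that are not convex cocompact, such that every subgroup with these properties contains a conjugate of one of them.
\item There is $\lambda$ such that an $n$-generated subgroup is free and convex cocompact whenever all its non-trivial elements are pseudo-Anosov with dilatation greater than $\lambda$.
\end{enumerate}
\end{theorem}

Several ideas are borrowed. Steps (B) and (C) follow the strategy of \cite{KW,WW}, with minimal length carrier graphs as in White \cite{Whi}. That large subsurface projections force splittings is the theme of \cite{Bow,DF}. Our trees are a limiting form of the projection complexes of Bestvina, Bromberg and Fujiwara \cite{BBF}. The pigeonhole argument in Proposition~\ref{prop:colours} is modelled on \cite{BBKL}.

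Section~1 fixes notation. Section~2 carries out step (A), and Section~3 steps (B) and (C). The finiteness theorems are proved in Section~4. We close with a remark on non-loxodromic elements.

\section{Preliminaries}

\subsection{Hierarchically hyperbolic groups}

We list the properties of a hierarchically hyperbolic group $G$ that we use; see \cite{BHS}, and \cite{DHS} for exact equivariance. The group $G$ is finitely generated and acts with finitely many orbits on a set $\fS$ of \emph{domains}. All of the following data are $G$-equivariant.

There is a partial order $\sqsubseteq$ on $\fS$, called nesting, with a largest element $S$ and chains of bounded length. The \emph{level} of $U$ is the maximal length of a chain with top element $U$. There is a symmetric relation $\perp$ between incomparable domains such that $U\sqsubseteq V\perp W$ implies $U\perp W$. Domains that are neither comparable nor orthogonal are \emph{transverse}.

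There is a constant $E$ such that each domain $U$ has an $E$-hyperbolic geodesic space $\cC U$. There are non-empty subsets $\pi_U(x)\subset\cC U$ for $x\in G$, and $\rho^V_U\subset\cC U$ for $V$ transverse to or properly nested in $U$, all of diameter at most $E$. We write $d_U$ for the diameter of the union of two such subsets, suppressing $\pi_U$. The following hold for $x,y\in G$.
\begin{enumerate}
\item[(H1)] If $U$ and $V$ are transverse, then $d_U(x,\rho^V_U)\le E$ or $d_V(x,\rho^U_V)\le E$. If $U\sqsubseteq V$ and both are transverse to $W$, then $d_W(\rho^U_W,\rho^V_W)\le E$.
\item[(H2)] If $U\ne S$ and $d_U(x,y)>E$, then every geodesic from $\pi_S(x)$ to $\pi_S(y)$ passes within $E$ of $\rho^U_S$.
\item[(H3)] For each $V$ there are at most $E\,d_V(x,y)+E$ domains properly nested in $V$ such that every $U$ properly nested in $V$ with $d_U(x,y)>E$ is nested in one of them.
\item[(H4)] For every $L$ there is $M$, independent of $x$ and $y$, such that among any $M$ distinct domains $U$ with $d_U(x,y)>E$, one is properly nested in a domain $V$ with $d_V(x,y)>L$.
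\item[(H5)] The word distance from $x$ to $y$ is bounded in terms of $\sup_Ud_U(x,y)$, and conversely.
\item[(H6)] Any $x_1,x_2,x_3\in G$ have a \emph{median} $m\in G$: for all $U$ and $k\ne l$, the set $\pi_U(m)$ lies within $E$ of a geodesic from $\pi_U(x_k)$ to $\pi_U(x_l)$.
\end{enumerate}
Here (H4) is \cite[Lemma 2.5]{BHS}, (H6) is from \cite[Section 7]{BHS}, and the rest follows directly from the axioms. We put $X=\cC S$, with metric $d$, and fix $o\in\pi_S(1)$. As usual the structure is normalized so that $Go$ is coarsely dense in $X$.

The group is \emph{colourable} if it has a finite index normal subgroup $G_0$ such that distinct domains in the same $G_0$-orbit are transverse. We call these orbits \emph{colours} and number them $\fS_0=\{S\},\fS_1,\dots,\fS_N$ in order of non-increasing level. Thus if $U$ is properly nested in $V$, then the colour of $V$ has the smaller index.

Hyperbolic groups are examples, with $\fS=\{S\}$. For $\Mod(\Sigma)$ one takes the connected essential subsurfaces other than pairs of pants, with their curve graphs \cite{MM1,MM2,BHS}. Colourability is \cite[Proposition 5.8]{BBF}.

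\subsection{Ultrapowers}

Fix a non-principal ultrafilter on $\mathbb N$, to which the words ``almost all $i$'' refer. The ultrapower $\st Y$ of a set $Y$ consists of the sequences in $Y$, modulo agreement for almost all $i$. It contains $Y$ as the constant sequences. A subset is \emph{internal} if it is an ultraproduct $\prod Y_i$ of subsets $Y_i\subset Y$. All the data above extend to $\st G$, $\st\fS$ and $\st X$, and (H1)--(H6) remain true. Distances take values in $\st{\mathbb R}$. Such a number is \emph{finite} if it is bounded by a real number, and \emph{infinite} otherwise. We use repeatedly that an internal set of finite numbers has a finite bound.

Finite generation, free products and trees are always meant in the ordinary sense. Let $A\le\st G$ be finitely generated, say by a set $\sigma$ represented by finite sets $\sigma_i\subset G$. We write $A^i=\langle\sigma_i\rangle$ and $\bar A=\prod A^i$. We say that $A$ is \emph{convex cocompact at} $p\in\st X$ if $a\mapsto ap$ is a quasi-isometric embedding with finite constants. This is unaffected by moving $p$ a finite distance. For $L\le G$ and $y\in\st G$, the group $yLy^{-1}$ is convex cocompact at $yo$ if and only if $L$ is convex cocompact.

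\begin{lemma}\label{lem:transfer}
Let $A$ be torsion-free and convex cocompact at $p=(p_i)$. For almost all $i$ the natural map on generators extends to an isomorphism $\varphi_i\colon A\to A^i$, and the maps $a\mapsto\varphi_i(a)p_i$ are quasi-isometric embeddings with constants independent of $i$. In particular $\bar Ap$ is quasiconvex with a finite constant, and every element of $\bar A$ that moves $p$ a finite distance lies in $A$.
\end{lemma}

\begin{proof}
The group $A$ embeds quasi-isometrically in the ultralimit of $(X,p_i)$. So it is hyperbolic and finitely presented, and the epimorphisms $\varphi_i$ exist for almost all $i$. There are constants $\kappa,c$ such that, for each fixed $R$ and almost all $i$, the map $a\mapsto\varphi_i(a)p_i$ sends geodesics of $A$ to $R$-local $(\kappa,c)$-quasigeodesics. For large $R$ these are global quasigeodesics with uniform constants \cite[Chapitre 3, Th\'eor\`eme 1.4]{CDP}. The kernel of $\varphi_i$ is then finite, and hence trivial.
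\end{proof}

\section{Splittings from infinite projections}

Throughout Sections 2 and 3, $H=\prod H_i$ is an ultraproduct of purely loxodromic subgroups of $G$. Then $H$ is torsion-free. Moreover
\begin{equation}\label{eq:free}
\text{no non-trivial element of $H$ fixes a domain $U\in\st\fS\setminus\{S\}$,}
\end{equation}
because such an element would preserve the bounded set $\rho^U_S$.

\subsection{The trees}

A \emph{side} of $U\in\st\fS$ is a class of points of $\cC U$ at finite distance from each other. We write $x(U)$ for the side that contains $\pi_U(x)$. If $V$ is transverse to $U$, we write $V(U)$ for the side that contains $\rho^V_U$. We say that $U$ \emph{separates} $x,y\in\st G$ if $x(U)\ne y(U)$. By (H1), if $U$ and $V$ are transverse then
\begin{equation}\label{eq:cons}
x(U)=V(U)\quad\text{or}\quad x(V)=U(V)\qquad\text{for every }x\in\st G.
\end{equation}

Write $x\sim_jy$ if no domain in $\st\fS_0\cup\dots\cup\st\fS_j$ separates $x$ and $y$. This equivalence relation is $\st G_0$-invariant. By (H5) the $\sim_N$-classes are the cosets $yG$. The stabilizer of $yG$ in $\st G$ is $yGy^{-1}$.

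\begin{lemma}\label{lem:finite}
If $j<N$ and $x\sim_jy$, then only finitely many $U\in\st\fS_0\cup\dots\cup\st\fS_{j+1}$ satisfy $d_U(x,y)>E$.
\end{lemma}

\begin{proof}
The numbers $d_V(x,y)$ with $V$ of colour at most $j$ form an internal set of finite numbers, so they have a finite bound $L$. A domain in which some $U$ as in the statement is properly nested has colour at most $j$. Now apply (H4).
\end{proof}

Fix $j<N$ and a $\sim_j$-class $\cK$. For $U\in\st\fS_{j+1}$ and a side $s$ of $U$, consider the partition of $\cK$ into $\{y: y(U)=s\}$ and its complement. If both halves are non-empty, we call this unordered partition a \emph{wall induced by $U$}. If $U$ separates two points of $\cK$, then it induces one or two walls that separate them.

\begin{lemma}\label{lem:tree}
The stabilizer of $\cK$ in $H\cap\st G_0$ acts on a simplicial tree $T$, with an equivariant map $y\mapsto\bar y$ from $\cK$ to the vertices, such that:
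\begin{enumerate}
\item The edges of $T$ are the walls, and an edge separates $\bar y$ from $\bar z$ if and only if the wall separates $y$ from $z$. In particular $\bar y=\bar z$ if and only if $y\sim_{j+1}z$.
\item No non-trivial element preserves an edge.
\item Every vertex with non-trivial stabilizer is of the form $\bar y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct walls induced by the same domain have disjoint halves. If $U\ne V$ have colour $j+1$, then the sets $\{y:y(U)\ne V(U)\}$ and $\{y:y(V)\ne U(V)\}$ are disjoint by \eqref{eq:cons}. Every wall induced by $U$ has a half in the first set, and every wall induced by $V$ has a half in the second. So the walls are pairwise nested. By Lemma~\ref{lem:finite} only finitely many walls separate two given points. The tree dual to this nested system \cite{Dun} satisfies (1).

A wall is induced by only finitely many domains, again by Lemma~\ref{lem:finite}. An element that preserves the wall permutes them, so it has a positive power that fixes one. Hence (2) follows from \eqref{eq:free}.

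Let $g\ne1$ fix a vertex $v$, and let $x\in\cK$ with $\bar x\ne v$. By (2) the vertices $g^k\bar x$, $k\in\mathbb Z$, lie in distinct components of $T\setminus\{v\}$. Let $m$ be a median of $x,gx,g^2x$. If two of these points have the same side of a domain, then $m$ has this side too. In particular $m\in\cK$. We claim that $\bar m=v$.

Let $U\in\st\fS_{j+1}$. The domains $g^{-k}U$ are distinct, so not all of them separate $x$ and $gx$. Hence for some $k$ the points $g^kx$ and $g^{k+1}x$ have the same side $s$ of $U$. Put $D=\{y\in\cK:y(U)=s\}$. Every wall induced by $U$ has a half that contains $D$. This half meets two components of $T\setminus\{v\}$, so $v$ lies in the corresponding half-tree. It follows that $\cK\setminus D$ is mapped into at most one component of $T\setminus\{v\}$. Thus $D$ contains two of $x,gx,g^2x$, and so it contains $m$. Therefore no wall induced by $U$ separates $\bar m$ from $v$.
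\end{proof}

\begin{lemma}\label{lem:interval}
Let $\varepsilon_1,\dots,\varepsilon_m$ be the edges of the geodesic from $\bar y$ to $\bar z$, and let $Y_k$ be a domain that induces $\varepsilon_k$. For every $Z\in\st\fS$ the set $\{k:Y_k\sqsubseteq Z\}$ is an interval.
\end{lemma}

\begin{proof}
Let $a<k$ and $Y_a\ne Y_k$. We first show that $Y_a(Y_k)=y(Y_k)$. Since $\varepsilon_a$ and $\varepsilon_k$ are distinct walls, there is $w\in\cK$ that is separated from $y$ by $\varepsilon_a$ and from $z$ by $\varepsilon_k$. If $Y_a(Y_k)\ne y(Y_k)$, then $y(Y_a)=Y_k(Y_a)$ by \eqref{eq:cons}. Both $w(Y_a)$ and $z(Y_a)$ differ from this side. So \eqref{eq:cons} gives $w(Y_k)=Y_a(Y_k)=z(Y_k)$, a contradiction. Symmetrically, $Y_b(Y_k)=z(Y_k)$ if $k<b$ and $Y_b\ne Y_k$.

Suppose now that $a<k<b$ and that $Y_a$ and $Y_b$ are nested in $Z$, but $Y_k$ is not. Then $Y_k$ is transverse to $Y_a$ and $Y_b$. This excludes $Z\sqsubseteq Y_k$ and $Z\perp Y_k$, so $Z$ is transverse to $Y_k$. By (H1),
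\[
y(Y_k)=Y_a(Y_k)=Z(Y_k)=Y_b(Y_k)=z(Y_k).
\]
This is impossible, since $Y_k$ separates $y$ and $z$.
\end{proof}

\subsection{Subgroups of finite displacement}

If a group preserves a $\sim_j$-class $\cK$, we call it convex cocompact if it is convex cocompact at $xo$ for one, and hence every, $x\in\cK$.

\begin{proposition}\label{prop:colours}
Let $0\le j\le N$, and let $A\le H\cap\st G_0$ be finitely generated and preserve a $\sim_j$-class $\cK$. Then $A=B_1*\dots*B_l*F$, where $F$ is free and the $B_k$ are the stabilizers of representatives of the $A$-orbits of cosets $yG\subset\cK$ with non-trivial stabilizer. If all $B_k$ are convex cocompact, then so is $A$.
\end{proposition}

\begin{proof}
We use downward induction on $j$. The case $j=N$ is trivial. Let $j<N$, let $T$ be the tree of Lemma~\ref{lem:tree}, and fix $x\in\cK$. The convex hull $T_0$ of $A\bar x$ has finitely many orbits of edges, since $A$ is finitely generated. Edge stabilizers are trivial, so $T_0$ contains every vertex whose stabilizer in $A$ is non-trivial. Thus $A$ is the free product of a free group and finitely many vertex stabilizers, and these are finitely generated by Grushko's theorem. By Lemma~\ref{lem:tree} they are the stabilizers of $\sim_{j+1}$-classes. The induction hypothesis gives the first assertion.

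Assume now that all $B_k$ are convex cocompact. By induction so are all vertex stabilizers. Put $p=xo$. By the \v Svarc--Milnor argument it suffices to show that $Ap$ is quasiconvex with a finite constant, and that $\{g\in A:d(p,gp)\le R\}$ is finite for every finite $R$.

\smallskip\noindent\emph{Notation.}
Choose representatives of the $A$-orbits of edges of $T_0$, and for each a domain that induces it. For an edge $\varepsilon$ of $T_0$, let $h(\varepsilon)\in A$ be the unique element that carries a representative to $\varepsilon$. Let $Y(\varepsilon)$ be the corresponding translate of the chosen domain.

For $g\in A$ let $\varepsilon_1,\dots,\varepsilon_m$ be the edges of the geodesic from $\bar x$ to $g\bar x$. Put $Y_k=Y(\varepsilon_k)$ and $h_k=h(\varepsilon_k)$, and put $h_0=1$ and $h_{m+1}=g$. We call the elements $h_k^{-1}h_{k+1}$ \emph{transitions}.

Let $V_0$ be the finite set formed by $\bar x$ and the endpoints of the representatives. Every transition maps some vertex of $V_0$ into $V_0$. So the transitions of all $g\in A$ together lie in finitely many cosets of vertex stabilizers. Hence there is a finite constant $C$, independent of $g$, such that:
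\begin{enumerate}
\item[(i)] For every transition $t$, each geodesic from $p$ to $tp$ lies within $C$ of $Ap$.
\item[(ii)] For every finite $R$, only finitely many transitions $t$ satisfy $d(p,tp)\le R$.
\item[(iii)] Each point $h_kp$ lies within $C$ of every geodesic from $p$ to $gp$.
\end{enumerate}
For (iii), note that $Y_k$ separates $x$ and $gx$. By (H2) the geodesic passes within $E$ of $\rho^{Y_k}_S$. The distance from $h_kp$ to this set depends only on the orbit of $\varepsilon_k$, and it is finite by the same observation.

\smallskip\noindent\emph{Quasiconvexity.}
Let $\gamma$ be a geodesic from $p$ to $gp$. Choose $c_k\in\gamma$ within $C$ of $h_kp$, with $c_0=p$ and $c_{m+1}=gp$. The segments $[c_k,c_{k+1}]$ cover $\gamma$. Each of them is uniformly close to a geodesic from $h_kp$ to $h_{k+1}p$, and hence to $Ap$ by (i).

\smallskip\noindent\emph{Properness.}
Fix $R$. Let $\cP$ be the set of all subpaths of the geodesics from $\bar x$ to $g\bar x$ with $d(p,gp)\le R$. By (iii) the corresponding points $h_kp$ lie in a fixed ball. Choose a finite $L\ge E$ such that $d_S(h_ax,h_bx)\le L$ for all of them. By (ii) only finitely many transitions occur. It therefore suffices to bound the length of the paths in $\cP$. It also follows that the paths in $\cP$ of any given length lie in finitely many $A$-orbits.

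Suppose that the lengths are unbounded. Say that a path is \emph{nested in $Z$} if all its domains $Y_k$ are. Every path is nested in $S$. Let $\ell$ be minimal such that $\cP$ contains arbitrarily long paths that are nested in domains of level at most $\ell$. Then there is $q_0$ such that no path in $\cP$ with at least $q_0$ edges is nested in a domain of level less than $\ell$.

Choose $r\ge1$ such that $h(\varepsilon)\bar x$ lies within $r$ of both endpoints of $\varepsilon$, for every edge $\varepsilon$ of $T_0$. Then $Y_k$ separates $h_ax$ and $h_bx$ whenever $a+r\le k\le b-r$. Fix an integer $q>2r+q_0(EL+E)$. We claim:
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{if }(\varepsilon_a,\dots,\varepsilon_{a+q})\in\cP\text{ is nested in a domain $Z$ of level at most $\ell$,}\\
\text{then }d_Z(h_ax,h_{a+q}x)>L.
\end{gathered}
\end{equation}
First, each $Y_k$ is properly nested in $Z$. Otherwise $Z$ would have colour $j+1$ and all $Y_k$ would equal $Z$, whereas a domain occurs at most twice along the path. Now suppose that $d_Z(h_ax,h_{a+q}x)\le L$. By (H3) there are at most $EL+E$ domains of level less than $\ell$ such that each $Y_k$ with $a+r\le k\le a+q-r$ is nested in one of them. By Lemma~\ref{lem:interval} and the choice of $q_0$, each of these domains accounts for fewer than $q_0$ indices. This contradicts the choice of $q$ and proves \eqref{eq:claim}.

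Consider the pairs $(\gamma,Z)$, where $\gamma$ is a path and $Z$ a domain as in \eqref{eq:claim}. The choice of $L$ shows that $Z\ne S$. As $Y_a$ is properly nested in $Z$, the colour of $Z$ is at most $j$. By \eqref{eq:claim} and Lemma~\ref{lem:finite}, each $\gamma$ belongs to only finitely many pairs. So the pairs lie in finitely many $A$-orbits.

Finally take a very long path in $\cP$ that is nested in a domain $Z$ of level at most $\ell$. It has distinct subpaths $\gamma$ and $\gamma'$ with $q+1$ edges such that $(\gamma',Z)=u\cdot(\gamma,Z)$ for some $u\in A$. Then $u\ne1$ and $uZ=Z$, which contradicts \eqref{eq:free}.
\end{proof}

To pass from $G_0$ to $G$ we use the relative Karrass--Pietrowski--Solitar theorem.

\begin{theorem}[Hensel--Kielak \cite{HK}]\label{thm:HK}
Let $A_0=B_1*\dots*B_l*F$ be finitely generated, with all $B_k$ non-trivial, $F$ free, and at least two non-trivial factors. Let $A$ contain $A_0$ as a normal subgroup of finite index with trivial centralizer. Suppose that $A$ permutes the $A_0$-conjugacy classes of the $B_k$. Then $A$ is the fundamental group of a finite graph of groups with finite edge groups, whose infinite vertex groups represent the conjugacy classes of the normalizers $N_A(B_k)$.
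\end{theorem}

\begin{proposition}\label{prop:finite}
Let $A\le H$ be finitely generated and preserve a $\sim_0$-class $\cK$. Then $A$ is the free product of a free group and finitely many groups of the form $A\cap yGy^{-1}$ with $y\in\cK$. Every non-trivial group of this form is conjugate in $A$ to one of the factors. If these factors are convex cocompact, then so is $A$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:colours} to $A_0=A\cap\st G_0$, which is normal of finite index in $A$. A non-trivial element of $A_0$ preserves at most one coset $yG\subset\cK$. Indeed, suppose it preserved two, and let $j$ be maximal such that they lie in one $\sim_j$-class. Then it would fix two vertices, and hence an edge, of the corresponding tree.

As $A$ permutes the cosets in $\cK$, it permutes the conjugacy classes of the $B_k$. By the previous paragraph, $N_A(B_k)$ is the stabilizer in $A$ of the coset preserved by $B_k$. Since $A$ is torsion-free, every non-trivial stabilizer in $A$ meets $A_0$ non-trivially, and so is conjugate to some $N_A(B_k)$.

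If $l=0$, then $A$ is free by Stallings' theorem. If $A_0=B_1$, then $A=N_A(B_1)$. Otherwise $A_0$ has trivial centre, so its centralizer in $A$ is finite and hence trivial. Theorem~\ref{thm:HK} then gives the decomposition. The last assertion follows from Proposition~\ref{prop:colours}, as convex cocompactness passes to subgroups and overgroups of finite index.
\end{proof}

The orbit $\st G\,o$ is coarsely dense in $\st X$. So Proposition~\ref{prop:finite} applies whenever the generators of $A$ move some point of $\st X$ a finite distance.

\section{Carrier graphs and the combination theorem}

From now on all $H_i$ are $n$-generated. We write $\alpha(e)$ and $\omega(e)$ for the initial and terminal vertex of an oriented edge $e$.

\subsection{Carrier graphs}

\begin{definition}
A \emph{carrier graph} for $H$ is a finite connected graph $\Gamma$ with the following data.
\begin{enumerate}
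\item Each vertex $v$ has a point $o_v\in\st X$ and a finite set $\sigma_v\subset H\setminus\{1\}$ whose elements move $o_v$ a finite distance. We put $A_v=\langle\sigma_v\rangle$, and call $v$ \emph{essential} if $\sigma_v\ne\emptyset$.
\item Each oriented edge $e$ has a label $g_e\in H$, and $g_{e^{-1}}=g_e^{-1}$.
\end{enumerate}
For almost all $i$ this gives a graph of groups with vertex groups $A_v^i$ and trivial edge groups. Multiplying the labels and vertex elements along closed paths defines a homomorphism $\nu_i$ from its fundamental group to $H_i$. We require $\nu_i$ to be onto for almost all $i$.
\end{definition}

The \emph{rank} of $\Gamma$ is $b_1(\Gamma)+\sum_v|\sigma_v|$. Put $y_e=g_eo_{\omega(e)}$. The \emph{length} of $e$ is $|e|=d(o_{\alpha(e)},y_e)$, and the length of $\Gamma$ is the sum over its unoriented edges. Two carrier graphs are \emph{similar} if they have the same Betti number and the same pairs $(o_v,\sigma_v)$ at their essential vertices. We call $\Gamma$ \emph{tight} if all its edges have infinite length and no similar carrier graph is shorter by an infinite amount.

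The following moves turn carrier graphs into carrier graphs.
\begin{enumerate}
\item[(M1)] \emph{Conjugate} at $v$ by $h\in H$. Replace $(o_v,\sigma_v)$ by $(ho_v,h\sigma_vh^{-1})$. Multiply the labels of edges starting at $v$ by $h$ on the left, and those of edges ending at $v$ by $h^{-1}$ on the right. No length changes.
\item[(M2)] \emph{Slide} an edge $e$. Replace $g_e$ by $ag_e$ for some $a\in\bar A_{\alpha(e)}$.
\item[(M3)] \emph{Collapse} an edge $e$ of finite length. If $e$ is a loop at $v$, delete it and add $g_e$ to $\sigma_v$ unless $g_e=1$. Otherwise conjugate at one endpoint so that $g_e=1$, contract $e$, and unite the two sets $\sigma_v$. The new vertex keeps the point of the other endpoint. The rank does not increase, and lengths change by finite amounts.
\item[(M4)] \emph{Fold} distinct oriented edges $e,e'$ that start at $v$. Attach a new inessential vertex $u$ to $v$ by an edge with label $1$, and let $e$ and $e'$ start at $u$. The point $o_u$ is arbitrary.
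\end{enumerate}

\begin{lemma}\label{lem:tight}
Let $\sigma$ be a finite set of non-trivial elements of $H\cap G$. There is a tight carrier graph for $H$ of rank at most $r=n+|\sigma|$. If $\sigma\ne\emptyset$, it can be chosen to have a vertex $v$ with $o_v=o$ and $\sigma\subset\sigma_v$.
\end{lemma}

\begin{proof}
A rose with $n$ petals satisfies all conditions except possibly tightness. Among all carrier graphs that do so, choose one that minimizes $2b_1(\Gamma)+k(\Gamma)$, where $k(\Gamma)$ is the number of essential vertices.

Consider the carrier graphs similar to it. Removing inessential vertices of valence one or two does not increase the length, and it leads to a graph with at most $3r$ edges. The similar carrier graphs with at most $3r$ edges form an internal set, so we can choose one whose length is within $1$ of the infimum. No similar carrier graph is then shorter by more than $1$.

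Now collapse edges of finite length one at a time, never conjugating at the vertex that carries $\sigma$. Collapsing a loop, or an edge between two essential vertices, would decrease $2b_1+k$. So each such edge is not a loop and has an inessential endpoint, at which we conjugate. The graph stays in its similarity class and its length changes by a finite amount. The process ends with a tight carrier graph.
\end{proof}

\subsection{Combination theorem}

\begin{theorem}\label{thm:comb}
Let $\Gamma$ be a tight carrier graph for $H$ such that every $A_v$ is convex cocompact at $o_v$. Then for almost all $i$ the map $\nu_i$ is an isomorphism and $H_i$ is convex cocompact.
\end{theorem}

\begin{proof}
We write $(y\,|\,z)_w$ for the Gromov product, and $\|a\|=d(o_v,ao_v)$ for $a\in\bar A_v$. We first show that there is a finite $C$ such that, for all edges $e,e'$ starting at a vertex $v$ and all $a\in\bar A_v$,
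\begin{align}
d(y_e,ao_v)&\ge|e|+\|a\|-C,\label{eq:one}\\
d(y_e,ay_{e'})&\ge|e|+\|a\|+|e'|-C\qquad\text{unless $e=e'$ and $a=1$.}\label{eq:two}
\end{align}
In each inequality the defects form an internal set, so it suffices to show that every defect is finite.

Suppose that $t=(y_e\,|\,ao_v)_{o_v}$ is infinite. By Lemma~\ref{lem:transfer} the orbit $\bar A_vo_v$ is quasiconvex with a finite constant. So the point of $[o_v,y_e]$ at distance $t$ from $o_v$ is at finite distance from $bo_v$ for some $b\in\bar A_v$. Sliding $e$ by $b^{-1}$ shortens $\Gamma$ by an infinite amount, contrary to tightness. This proves \eqref{eq:one}.

By \eqref{eq:one} the broken geodesic through $y_e,o_v,ao_v,ay_{e'}$ has bounded Gromov products at its two corners. By hyperbolicity there is a finite $D$ such that its defect is finite whenever $\|a\|>D$. So in proving \eqref{eq:two} we may assume that $\|a\|$ is finite, and hence that $a\in A_v$. We must show that $(y_e\,|\,ay_{e'})_{o_v}$ is finite. Suppose that it is not.

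\smallskip\noindent\emph{Case 1: $e\ne e'$.}
Slide $e'$ by $a$. This changes the length by a finite amount, and afterwards $(y_e\,|\,y_{e'})_{o_v}$ is infinite. Choose an infinite $t$ that is at most this Gromov product, at most $|e|/3$ and at most $|e'|/3$. Fold $e$ and $e'$, taking for $o_u$ the point of $[o_v,y_e]$ at distance $t$ from $o_v$. The new edge has length $t$. Up to a finite error, each of $e$ and $e'$ loses length $t$; if $e'=e^{-1}$, this single loop loses $2t$. So the result is a similar carrier graph that is shorter by an infinite amount, a contradiction.

\smallskip\noindent\emph{Case 2: $e=e'$ and $a\ne1$.}
The powers of $a$ move $o_v$ a finite distance. Hence $(a^ky_e\,|\,a^{k+1}y_e)_{o_v}$ is infinite for every $k\in\mathbb N$. By hyperbolicity $(y_e\,|\,a^ky_e)_{o_v}$ is then infinite for every $k\in\mathbb N$. But $A_v$ is torsion-free and convex cocompact, so $\|a^k\|>D$ for some $k$. For this $k$ the Gromov product is finite. This contradiction completes the proof of \eqref{eq:two}.

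\smallskip
Now let $(a_0,e_1,a_1,\dots,e_m,a_m)$ be a reduced closed path at $v_0$, with $m\ge1$ and vertex elements in the groups $\bar A_v$. We allow $m\in\st{\mathbb N}$; that is, we consider an arbitrary sequence of reduced paths in the $i$-th graphs of groups. Let $g\in H$ be its image. The path determines a broken geodesic from $z_0=o_{v_0}$ to $z_{m+1}=go_{v_0}$. In it $e_k$ contributes a segment $[p_k,q_k]$ of length $|e_k|$, whose midpoint we call $z_k$.

By \eqref{eq:one} and \eqref{eq:two},
\[
d(z_k,z_{k+1})\ge\tfrac12|e_k|+\|a_k\|+\tfrac12|e_{k+1}|-C\qquad(0\le k\le m),
\]
where $|e_0|=|e_{m+1}|=0$. It follows that $(z_{k+1}\,|\,q_k)_{z_k}$ and $(z_{k-1}\,|\,p_k)_{z_k}$ are at least $(|e_k|-C)/2$, which is infinite. Since $(p_k\,|\,q_k)_{z_k}=0$, hyperbolicity gives $(z_{k-1}\,|\,z_{k+1})_{z_k}\le2E$.

Thus $z_0,\dots,z_{m+1}$ is a chain with bounded Gromov products and infinitely long steps. By the usual induction, each further step $d(z_k,z_{k+1})$ increases the distance from $z_0$ by its own length, up to a uniformly bounded error. Therefore
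\[
d(o_{v_0},go_{v_0})\ge\tfrac12\Bigl(\sum_k|e_k|+\sum_k\|a_k\|\Bigr).
\]
As the sequence of paths was arbitrary, for almost all $i$ this inequality holds for all reduced paths in the $i$-th graph of groups. For almost all $i$ all edges have length at least $1$, and the groups $A_v^i$ are convex cocompact by Lemma~\ref{lem:transfer}. So $\nu_i$ is injective, and the orbit maps of $H_i$ are quasi-isometric embeddings.
\end{proof}

\section{Finiteness theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Enumerate the $n$-generated purely loxodromic subgroups of $G$ as $L_1,L_2,\dots$; if there are only finitely many, there is nothing to prove. Suppose the theorem fails. Then for each $i$ there is an $n$-generated purely loxodromic subgroup $H_i$ that satisfies none of (a), (b), (c) for $\cL=\{L_1,\dots,L_i\}$. Let $H=\prod H_i$, and let $\Gamma$ be a tight carrier graph for $H$ of rank at most $n$.

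By Proposition~\ref{prop:finite} each $A_v$ is the free product of a free group and groups $B=yLy^{-1}$. Here $L\le G$, and $y=(y_i)\in\st G$ is such that $yo$ is at finite distance from $o_v$. By Grushko's theorem $L$ has rank at most $|\sigma_v|\le n$. For almost all $i$ we have $y_iLy_i^{-1}\le H_i$. In particular $L$ is purely loxodromic, and it belongs to $\{L_1,\dots,L_i\}$ for almost all $i$.

Suppose that some such $L$ has rank $n$. Then $A_v=B$, the graph $\Gamma$ is a tree, and $v$ is its only essential vertex. So $H_i$ is conjugate to $L$ for almost all $i$, which is (a). Hence every $L$ has rank less than $n$. As (b) fails, every $L$ is convex cocompact.

By Proposition~\ref{prop:finite} every $A_v$ is now convex cocompact at $o_v$. By Theorem~\ref{thm:comb}, for almost all $i$ the group $H_i$ is convex cocompact, and it is the free product of a free group and conjugates of the $A_v^i$. By Lemma~\ref{lem:transfer} each $A_v^i$ is the free product of a free group and the groups $y_iLy_i^{-1}$. So (c) holds for almost all $i$, a contradiction.
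\end{proof}

\begin{corollary}\label{cor:fin}
Let $G$ be a colourable hierarchically hyperbolic group and $n\in\mathbb N$. Consider the $n$-generated purely loxodromic subgroups all of whose subgroups of rank less than $n$ are convex cocompact. They fall into finitely many isomorphism classes, and the one-ended ones into finitely many conjugacy classes.
\end{corollary}

\begin{proof}
Case (b) of Theorem~\ref{main} does not occur. In case (c), Grushko's theorem shows that there are at most $n$ non-trivial factors and that the free factor has rank at most $n$. A one-ended group in case (c) is conjugate to a member of $\cL$.
\end{proof}

For hyperbolic $G$ this recovers the theorem of Kapovich and Weidmann quoted in the introduction. The next corollary is an analogue of the theorem of Takahasi and Higman for free groups. Its relatively hyperbolic counterpart is the subject of the work of Bering, Heikamp, Kohav, Lazarovich and Munro cited in \cite{WW}.

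\begin{corollary}\label{cor:acc}
In a colourable hierarchically hyperbolic group, every ascending chain $H_1\le H_2\le\cdots$ of torsion-free $n$-generated locally convex cocompact subgroups stabilizes.
\end{corollary}

\begin{proof}
The $H_i$ are purely loxodromic. Let $H=\prod H_i$, and fix $k$ with $H_k\ne1$. Apply Lemma~\ref{lem:tight} to a finite generating set $\sigma$ of $H_k$, and let $v$ be the vertex that carries $\sigma$. If $L\le G$ is finitely generated and $yLy^{-1}\le H$, then $L$ is conjugate into some $H_i$, and so is convex cocompact. By Proposition~\ref{prop:finite} all vertex groups are therefore convex cocompact. Moreover $K=A_v\cap G$ is a finitely generated free factor of $A_v$ that contains $H_k$. By Lemma~\ref{lem:transfer} and Theorem~\ref{thm:comb}, $K$ is a free factor of $H_i$ for almost all $i$.

Repeating this we obtain
\[
H_{k_1}\le K_1\le H_{k_2}\le K_2\le\cdots,\qquad k_1<k_2<\cdots,
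\]
where each $K_s$ is a free factor of almost all $H_i$. By Kurosh's theorem $K_s$ is a free factor of $K_{s+1}$. By Grushko's theorem all $K_s$ have rank at most $n$, and the rank increases whenever $K_s\ne K_{s+1}$. So the chain stabilizes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mcg}]
Torsion-free locally convex cocompact subgroups are purely pseudo-Anosov. So (1) follows from Corollaries~\ref{cor:fin} and~\ref{cor:acc}.

Let $\cL$ be as in Theorem~\ref{main}. A subgroup that is not convex cocompact falls under (a) or (b). So (2) holds for the set of members of $\cL$ that are not convex cocompact.

For (3), choose a non-trivial element in each non-trivial member of $\cL$, and let $\lambda$ bound their dilatations. A subgroup as in (3) contains no conjugate of a non-trivial member of $\cL$. So it is trivial or falls under (c), and it is free.
\end{proof}

If $\Sigma$ is closed, then a subgroup is convex cocompact if and only if the associated extension of $\pi_1(\Sigma)$ is hyperbolic \cite{FM,Ham}. In particular the extensions associated with the subgroups in (3) are hyperbolic.

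\section{Non-loxodromic elements}

Theorem~\ref{main} concerns purely loxodromic subgroups. It therefore does not contain the theorem of Weidmann and Weller, which allows parabolic elements in the more restrictive relatively hyperbolic setting. In Section~2 the hypothesis enters through \eqref{eq:free}. If one admits multitwists, then the trees acquire abelian edge stabilizers and infinitely many transitions can have bounded displacement. The pigeonhole argument would then have to be replaced, and we have not treated this case. Our proof also gives no bound on the size of $\cL$ or on $\lambda$.

\end{document}
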